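\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spc}{sp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
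\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The Spectrum of a Local Lindbladian Does Not Depend\\ on the Schatten Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Lindbladian generates the Markovian evolution of an open quantum system. Its natural domain
is the trace class, but its spectrum is usually computed on the Hilbert--Schmidt class. On an
infinite lattice it was not known whether the two spectra agree. We show that they do, for any
finite number of interacting particles with local dissipation and arbitrary bounded disorder on a graph
of subexponential growth. The growth condition is necessary. For collective instead of local
dissipation on $\Zb$, the corresponding statement holds if and only if the medium has zero entropy.
\end{abstract}

\section{Introduction}

Spectral theory is a principal source of information on Markovian open quantum systems. Decay
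rates, steady states and oscillating modes are encoded in the spectrum of the Lindbladian
\cite{GKS,Lindblad}
\begin{equation}\label{eq:L}
\Lc\rho=-\ii[H,\rho]+\sum_k\Big(L_k\rho L_k^*-\tfrac12L_k^*L_k\rho-\tfrac12\rho L_k^*L_k\Big),
\end{equation}
where $H$ is the Hamiltonian and the $L_k$ are the jump operators. For particles on an infinite
lattice one has to say on which Schatten class $\Sc_p$ this operator acts. States belong to the
trace class $\Sc_1$, where $\Lc$ generates a contraction semigroup. Calculations, however, are
done in the Hilbert--Schmidt class $\Sc_2$. There $\rho$ is a square summable function on a
lattice and $\Lc$ is a banded matrix, so that Fourier analysis, limit operators
\cite{RRS,LS} and approximation by finite patches \cite{CCL,CLS} are available.

Following the study of finite chains in \cite{EG,Znidaric}, Klausen obtained the following
description in infinite volume.

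\begin{thm}[\cite{Klausen}]\label{TKlausen}
Let $\Lc$ be a translation invariant one-particle Lindbladian of finite range on $\Zb$. On
$\Sc_2$ it is unitarily equivalent to a direct integral of operators $T(q)+F(q)$,
$q\in[0,2\pi]$, where $T(q)$ is a banded Laurent operator and $F(q)$ has finite rank. Its
spectrum is the union of the spectra of these operators.
\end{thm}

\noindent
This leads to closed formulas for models with dephasing or incoherent hopping. Klausen points
out that the formulas are established only on $\Sc_2$, ``because spectral independence is not
known'' \cite[Section 1.2]{Klausen}. The problem is thus the following.
\begin{center}
\begin{minipage}{0.85\textwidth}
\textbf{Question:} \textit{Does a Lindbladian with local jump operators have the same spectrum
on all Schatten classes?}
\end{minipage}
\end{center}

The commutative counterpart of this question has a long history. The $L^p$-spectrum is
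independent of $p$ for Schr\"odinger operators by Hempel and Voigt \cite{HV}, for Laplacians on
manifolds and graphs of subexponential growth \cite{Sturm,BHK}, for convolution operators on
groups of polynomial growth \cite{Hulanicki,Barnes}, and for operators in the Wiener algebra
over $\Zb^N$ \cite{RRS}. In all these cases the resolvent is controlled through the absolute
values of its kernel. That is not enough in $\Sc_p$, where the norm of a matrix is not determined
by the absolute values of its entries.

On Schatten classes, independence of $p$ is known for operators $\rho\mapsto\sum A_k\rho B_k$
with finitely many commuting $A_k$ and commuting $B_k$ \cite{LR,Eschmeier}. This covers
\eqref{eq:L} without the jump term $\sum L_k\rho L_k^*$. For infinite sums, Shulman and Turowska
\cite{ST} used the Wiener--Pitt phenomenon to show that the spectrum on the bounded operators
can be strictly larger than on $\Sc_2$. Recently, Fagnola and Li \cite{FL} found that the trace
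class spectrum of a Gaussian Lindbladian, which is unbounded, can fill the closed left
half-plane. None of these results decides the question, even in the situation of
Theorem~\ref{TKlausen}.

\medskip

In this paper we answer the question affirmatively (Theorem~\ref{TMain}), and in much greater
generality than that of Theorem~\ref{TKlausen}. The lattice may be any graph of subexponential
growth, and the coefficients may depend on the position in an arbitrary bounded way. There may
be any finite number of interacting particles, which are distinguishable, bosons or fermions.
Besides the spectrum, also the essential spectrum and the Fredholm index turn out to be
independent of $p$. Section~2 sets up the notation and the algebra in which we work.

The proof is in Section~3. We treat the row and column indices of $\rho$ as the particles of
one few-body system. Where all of them are close together, bounded functions are Schur
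multipliers, and the Hilbert--Schmidt inverse can be used as it is. Elsewhere they fall into two
groups which do not interact, so that $\Lc$ becomes a sum of two commuting operators in fewer
variables. An induction on restricted lower norms joins these pieces to one inverse that works
for every $p$.

Section~4 is about the two hypotheses, \textit{subexponential} and \textit{local}. The first one
cannot be weakened at all. If the second one is dropped, the answer on $\Zb$ depends on
the entropy of the medium.

\section{Schatten classes and few-body operators}

Throughout, $X$ is the vertex set of an infinite connected graph of bounded degree, with graph
distance $d$, closed balls $B(x,r)$ and a base point $o$. Put $v(r):=\sup_x|B(x,r)|$. Until the
end of Section~3 we assume that $X$ has \emph{subexponential growth}, that is, $v(r)^{1/r}\to1$.
Then
\begin{equation}\label{eq:growth}
\sum_{r=0}^\infty v(r)^k\ee^{-\delta r}<\infty\qquad\text{for all }k\in\Nb,\ \delta>0.
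\end{equation}
Finitely many internal states of a particle are included by passing to the graph
$X\times\{1,\dots,s\}$. We write $\chi_F$ for the indicator of a set $F$, and we identify a
function with the operator of multiplication by it.

\subparagraph{Spaces and symmetries}
Let $\Lambda$ be a nonempty finite set of \emph{variables}, divided into row variables
$\Lambda_+$ and column variables $\Lambda_-$. One of the two parts may be empty. We write points
of $X^\Lambda$ as $z=(z_i)=(x,y)$ with $x\in X^{\Lambda_+}$ and $y\in X^{\Lambda_-}$, and put
\[
d(z,z'):=\max_i d(z_i,z_i'),\qquad \diam z:=\max_{i,j}d(z_i,z_j).
\]
A function $f$ on $X^\Lambda$ is read as the matrix of an operator
$l^2(X^{\Lambda_-})\to l^2(X^{\Lambda_+})$. For $1\le p<\infty$, $\Sc_p$ consists of those $f$ for
which this operator is in the Schatten $p$-class, and $\Sc_\infty$ of those for which it is
bounded. The norm is denoted by $\|f\|_p$. Thus $\Sc_2=l^2(X^\Lambda)$ and
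\begin{equation}\label{eq:sandwich}
\sup_z|f(z)|\ \le\ \|f\|_p\ \le\ \sum_z|f(z)|.
\end{equation}

To cover identical particles, we partition each of $\Lambda_+$ and $\Lambda_-$ into
\emph{species} and declare each species to be bosonic or fermionic. Let $G$ be the group of
permutations of $\Lambda$ that preserve every species, and let $\varepsilon(g)$ be the product of
the signs of $g$ on the fermionic species. Put
\[
(U_gf)(z):=f(z\circ g),\qquad \Pi:=\frac1{|G|}\sum_{g\in G}\varepsilon(g)U_g,\qquad
\Eb_p:=\Pi\,\Sc_p .
\]
Then $\Pi$ is a contractive projection on every $\Sc_p$. If all species are singletons, then
$\Pi=I$. For $p<\infty$ and $1/p+1/q=1$, the pairing $\tr(f_2^*f_1)$ identifies the dual of
$\Eb_p$ with $\Eb_q$.

\subparagraph{Multipliers and shifts}
A \emph{Schur multiplier} is a function $m(x,y)=\langle a(x),b(y)\rangle$ with bounded Hilbert
space valued functions $a$ and $b$. Its norm $\|m\|_\Mc$ is the infimum of
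$\sup\|a\|\cdot\sup\|b\|$. These functions form a Banach algebra $\Mc$, and multiplication by
$m$ has norm at most $\|m\|_\Mc$ on every $\Sc_p$ (see \cite[Chapter 5]{Pisier} for $p=\infty$,
and use duality and interpolation). A function of $x$ alone or of $y$ alone has
$\|m\|_\Mc=\sup|m|$. Taking $a(x)=m(x,\cdot)$ and $b(y)=\chi_{\{y\}}$, we also see that
\begin{equation}\label{eq:rows}
\|m\|_\Mc\le k^{1/2}\sup|m|\quad\text{if every row $m(x,\cdot)$ has at most $k$ nonzero entries.}
\end{equation}

A \emph{partial translation} is a bijection between two subsets of $X$ that moves points by a
bounded distance. For a tuple $t=(t_i)_{i\in\Lambda}$ of partial translations, let $|t|$ be the
largest distance by which a point is moved. Put $(V_tf)(z):=f(tz)$ if $tz:=(t_iz_i)$ is defined,
and $(V_tf)(z):=0$ otherwise. Since $V_t$ multiplies the matrix $f$ from both sides by partial
isometries, it is a contraction on every $\Sc_p$. Moreover, $V_tm=(m\circ t)V_t$, where
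$m\circ t$ is extended by zero and $\|m\circ t\|_\Mc\le\|m\|_\Mc$.

For $\delta\ge0$, let $\Ac_\delta$ be the set of all operators on $l^\infty(X^\Lambda)$ of the form
\begin{equation}\label{eq:expansion}
A=\sum_km_kV_{t^{(k)}}\qquad\text{with}\qquad\sum_k\|m_k\|_\Mc\,\ee^{\delta|t^{(k)}|}<\infty,
\end{equation}
and let $\tn A_\delta$ be the infimum of these sums. This is a unital Banach algebra. We
abbreviate $\Ac:=\Ac_0$ and $\tn A:=\tn A_0$. Every $A\in\Ac$ acts with norm at most $\tn A$ on
$l^1(X^\Lambda)$, on $l^\infty(X^\Lambda)$ and on all $\Sc_p$. It is determined by its matrix, which obeys
$|A(z,z')|\le\tn A_\delta\,\ee^{-\delta d(z,z')}$. The conjugate transpose $A\mapsto A^*$ is an
isometric involution of $\Ac_\delta$, and for $p<\infty$ the adjoint of $A$ on $\Sc_p$ is $A^*$
on $\Sc_q$.

Put $D_r:=\{z:\diam z\le r\}$. Near this diagonal, the size of the entries controls the norm.

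\begin{lem}\label{LNorm}
Let $A$ be a matrix on $X^\Lambda$ with $|A(z,z')|\le c$, and $A(z,z')=0$ if $d(z,z')>w$.
\begin{itemize}
\item[(a)] If $\Lambda_+$ or $\Lambda_-$ is empty, then
$\tn A_\delta\le c\,\ee^{\delta w}(2v(w))^{|\Lambda|}$.
\item[(b)] If $A(z,z')=0$ for all $z\notin D_r$, then
$\tn A_\delta\le c\,\ee^{\delta w}(2v(w)v(r))^{|\Lambda|}$.
\end{itemize}
\end{lem}
\begin{proof}
The pairs of points of $X$ at distance at most $w$ form a bipartite graph with degrees at most
$v(w)$. A greedy edge colouring splits it into the graphs of at most $2v(w)$ partial translations
(cf.\ \cite[Lemma 2.4]{SW}). Hence $A$ is a sum of at most $(2v(w))^{|\Lambda|}$ terms $mV_t$ with
$|t|\le w$ and $m(z)=A(z,tz)$. In case (a) we have $\|m\|_\Mc\le c$. In case (b) we may assume that
$\Lambda_+$ is nonempty, and then \eqref{eq:rows} applies with $k=v(r)^{|\Lambda|}$.
\end{proof}

Every nonempty $C\subset\Lambda$ inherits row variables, column variables and species. We
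write $\Ac(C)$, $G_C$, $\Pi_C$ and so on for the corresponding objects. An operator on $X^C$
acts on functions on $X^\Lambda$ through the variables in $C$. This gives a contractive unital
homomorphism $\Ac(C)\to\Ac$, which we suppress in the notation. Elements of $\Ac(C)$ and
$\Ac(C')$ commute if $C\cap C'=\emptyset$.

\subparagraph{Ideals}
Besides $D_r$ we need two more families of sets. For $\emptyset\ne C\subsetneq\Lambda$ and
$e\in\{0,\dots,|\Lambda|\}$, put
\begin{align*}
N_r^C&:=\{z:\text{some $z_i$ with $i\in C$ is within distance $r$ of $o$ or of some $z_j$ with $j\notin C$}\},\\
Y_r^e&:=\{z:\text{fewer than $e$ of the $z_i$ lie outside $B(o,r)$}\}.
\end{align*}
Let $(F_r)$ be any of the families $(D_r)$, $(N_r^C)$, $(Y_r^e)$. Each $F_r$ is a Boolean
combination of conditions $d(z_i,z_j)\le r$ and $d(z_i,o)\le r$, so $\chi_{F_r}\in\Mc$ by
\eqref{eq:rows}. The $w$-neighbourhood of $F_r$ lies in $F_{r+2w}$. Therefore the following
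three sets have the same closure in $\Ac$: the union of all $\chi_{F_r}\Ac$, the union of all
$\Ac\chi_{F_r}$, and the set of finite sums \eqref{eq:expansion} whose multipliers are supported
in some $F_r$. This closure is a two-sided ideal. For the three families we call it $\Dc$,
$\Nc_C$ and $\Yc_e$, respectively. Note that $\Yc_0=\{0\}$ and that $\Yc_1$ is the closure of the
matrices with finitely many nonzero entries. Finally,
\[
\Zc:=\{A\in\Ac:A\Pi=0\}
\]
is a closed left ideal. It contains $\Zc(C)$ for every $C$, because $\Pi=\Pi_C\Pi$.

\begin{lem}\label{LProduct}
Let $C_1,\dots,C_k$ be all nonempty proper subsets of $\Lambda$, and let $K_j\in\Nc_{C_j}$. Then
$K_1\cdots K_k\in\Dc$. (For $|\Lambda|=1$ the product is $I$.)
\end{lem}
\begin{proof}
By continuity we may assume that each $K_j$ is a finite sum with multipliers supported in some
$N_s^{C_j}$. The multipliers of the product are then supported in $\bigcap_jN_r^{C_j}$ for some
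$r$. Let $z$ be in this intersection, and join two of the $|\Lambda|+1$ points $z_i$, $o$ by an
edge if their distance is at most $r$. A component that avoids $o$ cannot be a proper subset of
$\Lambda$. So all $z_i$ lie in one component, and $z\in D_{|\Lambda|r}$.
\end{proof}

\subparagraph{Few-body operators}
A \emph{few-body operator} is a sum $T=\sum_{\emptyset\ne S\subset\Lambda}T_S$ with the following
properties. Each $T_S$ acts on the variables in $S$, and $U_gT_SU_g^{-1}=T_{gS}$ for all $g\in G$.
There is a $\kappa>0$ such that
\begin{equation}\label{eq:few}
|T_S(z,z')|\le\varphi_S\big(\max\{\diam z,\diam z'\}\big)\,\ee^{-\kappa d(z,z')},\qquad z,z'\in X^S,
\end{equation}
where $\varphi_S:[0,\infty)\to[0,\infty)$ decreases to zero. If $S$ meets both $\Lambda_+$ and
$\Lambda_-$, we also require $\varphi_S(r)=O(\ee^{-\kappa r})$.

With $T$, also $T^*$ is a few-body operator. For $\emptyset\neq C\subset\Lambda$, so is
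$T^C:=\sum_{\emptyset\ne S\subset C}T_S$ on $X^C$, and $T^C$ commutes with $\Pi_C$. In particular, $T$
commutes with $\Pi$.

\begin{lem}\label{LFew}
A few-body operator $T$ belongs to $\Ac_\delta$ for $0\le\delta<\kappa$. If
$\emptyset\ne C\subsetneq\Lambda$ and $C':=\Lambda\setminus C$, then $T-T^C-T^{C'}\in\Nc_C$.
\end{lem}
\begin{proof}
Cut the matrix of $T_S$ into pieces according to the value of $d(z,z')$ and, if $S$ meets both
$\Lambda_+$ and $\Lambda_-$, also according to the value of $\diam z$. Apply Lemma~\ref{LNorm}(a)
or (b) to the pieces and sum up, using \eqref{eq:growth}. This gives $T_S\in\Ac_\delta(S)$ and
$\tn{T_S-\chi_{D_r}T_S}\to0$, so that $T_S\in\Dc(S)$. If $S$ meets both $C$ and $C'$, then
$\Dc(S)\subset\Nc_C$.
\end{proof}

\subparagraph{Local Lindbladians}
The Hilbert space of $n$ particles is $l^2(X^n)$, or its symmetric or antisymmetric subspace.
Its Schatten classes are the spaces $\Eb_p$, where $\Lambda_+$ and $\Lambda_-$ are two copies of
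$\{1,\dots,n\}$ and the species are either the singletons or $\Lambda_+$ and $\Lambda_-$. We
call \eqref{eq:L} a \emph{local Lindbladian} if the following holds, with $S$ running through
the nonempty subsets of $\{1,\dots,n\}$.
\begin{itemize}
\item $H=\sum_SH_S$ is self-adjoint, and $H_S$ satisfies \eqref{eq:few} with some $\varphi_S$
decreasing to zero.
\item Every $L_k=\sum_SL_{k,S}$ is attached to a site $a_k\in X$, and the number of indices $k$
per site is bounded. With constants $c$, $\kappa>0$ independent of $k$,
\[
|L_{k,S}(x,x')|\le c\,\ee^{-\kappa r_k(x,x')},\qquad x,x'\in X^S,
\]
where $r_k(x,x')$ is the largest distance from $a_k$ to a coordinate of $x$ or $x'$.
\item For identical particles, permuting the particles permutes the $H_S$, and for each $k$ the
$L_{k,S}$, accordingly.
\end{itemize}
This includes hopping with arbitrary bounded magnetic and electric potentials, bounded pair
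potentials that vanish at infinity, dephasing, incoherent hopping, and the operators of
Theorem~\ref{TKlausen}.

\begin{lem}\label{LLind}
Every local Lindbladian is a few-body operator.
\end{lem}
\begin{proof}
The commutator with $H$ contributes terms in row variables only or in column variables only,
and they satisfy \eqref{eq:few}. Fix $S$ and $S'$. Each of the maps
\[
\rho\mapsto L_{k,S}\,\rho\,L_{k,S'}^*,\qquad\rho\mapsto L_{k,S}^*L_{k,S'}\,\rho,\qquad
\rho\mapsto\rho\,L_{k,S}^*L_{k,S'}
\]
acts on a set of variables that does not depend on $k$. As a matrix in these variables, it has
entries $O(\ee^{-\kappa r_k(z,z')/2})$. In the last two cases, the other half of the decay pays for
the sum over the intermediate indices, by \eqref{eq:growth}. Let $\Delta$ be the diameter of the
set of all coordinates of $z$ and $z'$, and fix one coordinate $z_i$. Then $r_k\ge\Delta/2$ and
$r_k\ge d(a_k,z_i)$, whence
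\[
\sum_k\ee^{-\kappa r_k(z,z')/2}\le\ee^{-\kappa\Delta/8}\sum_k\ee^{-\kappa d(a_k,z_i)/4}
=O(\ee^{-\kappa\Delta/8}).
\]
As $\Delta$ dominates $\diam z$, $\diam z'$ and $d(z,z')$, this is \eqref{eq:few} with exponential
$\varphi_S$ and $\kappa/16$ in place of $\kappa$. Collecting the terms that act on the same set of
variables gives a family with the required symmetry.
\end{proof}

\section{The main results}

We measure everything in $\Eb_2$, by means of the restricted lower norms used by Lindner and
Seidel \cite{LS}.

\begin{defn}
For $A\in\Ac$, $F\subset X^\Lambda$ and $e\in\{0,\dots,|\Lambda|\}$, put
\[
\nu(A|_F):=\inf\{\|Af\|_2:f\in\Eb_2,\ \|f\|_2=1,\ \supp f\subset F\},\qquad
\nu_e(A):=\sup_r\nu(A|_{X^\Lambda\setminus Y_r^e}).
\]
\end{defn}

Thus $\nu_0(A)$ is the lower norm of $A$ on $\Eb_2$. In general, $\nu_e(A)=0$ says that $A$ has
approximate null vectors with at least $e$ variables arbitrarily far from $o$. Since the sets
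$Y_r^e$ are $G$-invariant, we may take these vectors to be finitely supported.

The hard direction is from $p=2$ to other $p$. If $A=T-\lambda I$ is invertible on $\Eb_2$, then
the diagonals of its inverse decay exponentially in the supremum norm. But a bounded function
need not be a Schur multiplier, as the indicator of $\{x<y\}\subset\Zb^2$ shows. To get around
this, we will
\begin{itemize}
\item use the inverse from $\Eb_2$ only on $D_r$, where Lemma~\ref{LNorm}(b) applies;
\item work modulo $\Nc_C$ elsewhere, where $T$ is the sum of the commuting operators $T^C$ and
$T^{C'}$, and argue by induction on the number of variables;
\item carry the parameter $e$ through the induction, because two groups that are far from each
other cannot both stay near $o$.
\end{itemize}
This division into clusters follows the HVZ theorem for Schr\"odinger operators \cite{Hunziker}
and its formulation in terms of ideals \cite{ABG}.

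We begin with the easy direction, from $\Eb_p$ to $\Eb_2$. It rests on exponential weights, as in
\cite{CT,HV,Sturm}, and does not use the few-body structure.

\begin{prop}\label{PEasy}
Let $A\in\Ac_\delta$ with $\delta>0$, let $p\in[1,\infty]$, and let $\chi$ be the indicator of some
$Y_s^e$. If
\begin{equation}\label{eq:apriori}
\|f\|_p\le c\,(\|Af\|_p+\|\chi f\|_p)\qquad\text{for all finitely supported }f\in\Eb_p,
\end{equation}
then $\nu_e(A)>0$.
\end{prop}
\begin{proof}
For $\gamma>0$ and $u,z\in X^\Lambda$, put
\[
w_u(z):=\exp\Big(-\gamma\min_{g\in G}\sum_{i\in\Lambda}d(z_i,u_{g(i)})\Big).
\]
This function is $G$-invariant, $w_u(u)=1$ and $w_u(z)=w_z(u)$. Since $G$ permutes $\Lambda_+$ and
$\Lambda_-$ independently, $w_u$ is a product of a function of $x$ and a function of $y$. For a
tuple $t$ of partial translations we therefore have $w_uV_t=\psi_+(x)\psi_-(y)V_tw_u$ with
$|\log\psi_\pm|\le\gamma|\Lambda_\pm||t|$, and hence
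\[
\|\psi_+\psi_--1\|_\Mc\le\sup|\psi_+-1|\,\sup\psi_-+\sup|\psi_--1|\le\ee^{\gamma|\Lambda||t|}-1.
\]
Fix an expansion \eqref{eq:expansion} of $A$. For $\gamma|\Lambda|\le\delta$ it follows that
$w_uA=A_uw_u$, where
\[
\tn{A_u-A}\le\sum_k\|m_k\|_\Mc\big(\ee^{\gamma|\Lambda||t^{(k)}|}-1\big).
\]
The right-hand side does not depend on $u$ and tends to zero with $\gamma$. Choose $\gamma$ so that
it is at most $1/(2c)$.

Now let $f\in\Eb_2$ be finitely supported with $\chi f=0$. Applying \eqref{eq:apriori} to $w_uf$
gives $\|w_uf\|_p\le c\|w_uAf\|_p+\frac12\|w_uf\|_p$. By \eqref{eq:sandwich},
\[
|f(u)|\le\|w_uf\|_p\le2c\sum_zw_u(z)\,|(Af)(z)|\qquad\text{for all }u.
\]
The kernel $w_u(z)$ is symmetric and has bounded row sums by \eqref{eq:growth}, so it defines a
bounded operator on $l^2(X^\Lambda)$. Thus $\|f\|_2\le c'\|Af\|_2$ with $c'$ independent of $f$.
\end{proof}

The next lemma assembles approximate null vectors of two groups of variables.

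\begin{lem}\label{LGlue}
Let $T$ be a few-body operator, $\emptyset\ne C\subsetneq\Lambda$ and $C':=\Lambda\setminus C$. Let
$e\in\{0,\dots,|\Lambda|\}$ and $e':=\max\{e-|C|,0\}$. If
\[
\nu_{|C|}(T^C-\mu I)=0\ \text{ on }X^C\qquad\text{and}\qquad
\nu_{e'}(T^{C'}-\mu'I)=0\ \text{ on }X^{C'},
\]
then $\nu_e(T-(\mu+\mu')I)=0$.
\end{lem}
\begin{proof}
Put $A:=T-(\mu+\mu')I$, and let $r\in\Nb$ and $\eta>0$. Choose a finitely supported unit vector
$f'\in\Eb_2(C')$ that vanishes on $Y_r^{e'}(C')$ and has $\|(T^{C'}-\mu'I)f'\|_2<\eta$. Take
$R\ge r$ such that all coordinates of all points of $\supp f'$ lie in $B(o,R)$. By
Lemma~\ref{LFew} there are $s\in\Nb$ and $K=K\chi_{N_s^C}\in\Ac$ with
$\tn{T-T^C-T^{C'}-K}<\eta$. Now choose a unit vector $f''\in\Eb_2(C)$ with
$\|(T^C-\mu I)f''\|_2<\eta$, supported on points all of whose coordinates lie outside $B(o,R+s)$.

The unit vector $f:=f''\otimes f'$ vanishes on $N_s^C$, so $Kf=0$ and $\|Af\|_2<3\eta$. It also
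vanishes on $Y_r^e$, because $|C|+e'\ge e$. It remains to symmetrize. If $g\in G$ and $gC=C$, then
$g\in G_C\times G_{C'}$ and $\varepsilon(g)U_gf=f$. If $gC\ne C$, then $U_gf\perp f$, since on the
support of $U_gf$ the variables outside $B(o,R)$ are exactly those in $gC$. Hence
$\|\Pi f\|_2^2=\langle\Pi f,f\rangle\ge1/|G|$. Moreover, $\Pi f$ vanishes on $Y_r^e$ and
$\|A\Pi f\|_2=\|\Pi Af\|_2<3\eta$. Thus $\nu(A|_{X^\Lambda\setminus Y_r^e})\le3\eta|G|^{1/2}$, where
$\eta$ and $r$ are arbitrary.
\end{proof}

We come to the central step, which turns a lower bound in $\Eb_2$ into a left inverse in $\Ac$.

\begin{thm}\label{TKey}
Let $T$ be a few-body operator, $\lambda\in\Cb$ and $e\in\{0,\dots,|\Lambda|\}$. If
$\nu_e(T-\lambda I)>0$, then
\[
I\in\Ac\,(T-\lambda I)+\Zc+\Yc_e.
\]
\end{thm}
\begin{proof}
We use induction on $|\Lambda|$ and assume the theorem for all smaller nonempty sets of
variables. Put $A:=T-\lambda I$ and $\Ic:=\Ac A+\Zc+\Yc_e$. This is a left ideal of $\Ac$. Since the
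invertible elements form an open set, it suffices to show that $I$ lies in the closure
$\overline\Ic$.

\emph{Step 1: $\Dc\subset\overline\Ic$.}
It is enough to show that $P:=\chi_{D_r}\in\overline\Ic$ for every $r$. Choose $s$ with
$c:=\nu(A|_{X^\Lambda\setminus Y_s^e})>0$, and put $\chi:=\chi_{Y_s^e}$. For $f\in\Eb_2$ we have
\[
c\,\|f-\chi f\|_2\le\|A(f-\chi f)\|_2\le\|Af\|_2+\tn A\,\|\chi f\|_2,
\]
so $\|f\|_2^2$ is at most a constant times $\|Af\|_2^2+\|\chi f\|_2^2$. Hence the nonnegative
operator $B:=A^*A+\chi$, which commutes with $\Pi$, is positive definite on $\Eb_2$. Note that
$B\in\Ic$, and that $B\in\Ac_\delta$ for some $\delta>0$. Put $R:=I-B/\tn B$. There is a
$\theta\in(0,1)$ such that $\Pi R^k$ has norm at most $\theta^k$ on $\Sc_2$ for all $k$.

The projection $\Pi$ need not belong to $\Ac$. But $P\Pi\in\Ac_\delta$ by Lemma~\ref{LNorm}(b),
because permuting the coordinates moves a point of $D_r$ by at most $r$. Put $K_k:=P\Pi R^k$. As
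$P-P\Pi\in\Zc$ and $I-R^k\in\Ac B$, we get
\[
P-K_k=(P-P\Pi)+P\Pi(I-R^k)\in\Ic.
\]
With $a:=\max\{1,\tn R_\delta\}$ and $b:=\max\{1,\tn{P\Pi}_\delta\}$, the entries of $K_k$ satisfy
\[
|K_k(z,z')|\le\min\big\{\theta^k,\ b\,a^k\ee^{-\delta d(z,z')}\big\}
\le b\,(\theta^{1-\eta}a^\eta)^k\,\ee^{-\eta\delta d(z,z')},\qquad0<\eta<1.
\]
Fix $\eta$ so small that $\theta_1:=\theta^{1-\eta}a^\eta<1$. The rows of $K_k$ vanish outside
$D_r$. Cutting $K_k$ according to the value $w$ of $d(z,z')$, we obtain from Lemma~\ref{LNorm}(b) and
\eqref{eq:growth} that
\[
\tn{K_k}\le b\,\theta_1^k\sum_{w=0}^\infty(2v(w)v(r))^{|\Lambda|}\ee^{-\eta\delta w}\to0
\qquad\text{as }k\to\infty.
\]
So $P\in\overline\Ic$.

\emph{Step 2: $\Ic+\Nc_C=\Ac$ for every nonempty proper subset $C$ of $\Lambda$.}
Suppose not. Then the closure of $\Ic+\Nc_C$ is a proper left ideal, and the quotient $M$ of $\Ac$
by it is a nonzero Banach left $\Ac$-module. The ideals $\Nc_C$ and $\Yc_e$ are two-sided, so
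they annihilate $M$. Put $C':=\Lambda\setminus C$. By Lemma~\ref{LFew}, $A$ acts on $M$ as
$T^C+T^{C'}-\lambda I$. Consider the closed subspace
\[
M_0:=\{\xi\in M:\ A\xi=0,\ \ \Zc(C)\,\xi=\{0\},\ \ \Zc(C')\,\xi=\{0\}\}.
\]
It contains the coset of $I$, which is nonzero. It is invariant under $T^C$. Indeed, $T^C$ commutes
with $T^{C'}$ and with $\Zc(C')$, and $\Zc(C)T^C\subset\Zc(C)$ because $T^C$ commutes with $\Pi_C$.

Every bounded operator on a nonzero complex Banach space has an approximate eigenvalue. So there
are $\mu\in\Cb$ and unit vectors $\xi_k\in M_0$ with $(T^C-\mu I)\xi_k\to0$. With
$\mu':=\lambda-\mu$, it follows from $A\xi_k=0$ that $(T^{C'}-\mu'I)\xi_k\to0$ as well.

Let $e':=\max\{e-|C|,0\}$. The definitions of the underlying sets show that
\[
\Yc_{|C|}(C)\subset\Nc_C\qquad\text{and}\qquad\Yc_{e'}(C')\subset\Yc_e,
\]
so both of these ideals annihilate $M$. If $\nu_{|C|}(T^C-\mu I)$ were positive, the induction
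hypothesis would give a $Q\in\Ac(C)$ with $I-Q(T^C-\mu I)\in\Zc(C)+\Yc_{|C|}(C)$. Then
$\xi_k=Q(T^C-\mu I)\xi_k\to0$, which is impossible. Hence $\nu_{|C|}(T^C-\mu I)=0$. The same
argument gives $\nu_{e'}(T^{C'}-\mu'I)=0$. By Lemma~\ref{LGlue}, $\nu_e(A)=0$, contrary to our
assumption.

\emph{Step 3: Conclusion.}
Let $C_1,\dots,C_k$ be as in Lemma~\ref{LProduct}. (If $|\Lambda|=1$, then $k=0$ and Step~2 is not
needed.) Step~2 provides $K_j\in\Nc_{C_j}$ with $I-K_j\in\Ic$. Therefore
\[
I-K_1\cdots K_k=\sum_{j=1}^kK_1\cdots K_{j-1}(I-K_j)\in\Ic.
\]
By Lemma~\ref{LProduct} and Step~1, $K_1\cdots K_k\in\Dc\subset\overline\Ic$. Thus $I\in\overline\Ic$.
\end{proof}

\begin{rem}
For one particle, the two steps correspond to the two parts of the Lindbladian. Modulo $\Nc_C$ the
jump term disappears, and what remains is $\rho\mapsto-\ii(H_{\rm eff}\rho-\rho H_{\rm eff}^*)$ with
$H_{\rm eff}=H-\frac\ii2\sum L_k^*L_k$. Step~2 inverts this sum of a left and a right
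multiplication. Its use of joint approximate eigenvectors is the standard one from spectral mapping
theorems for commuting operators, cf.\ \cite{LR,Harte}. The jump term lies in $\Dc$, and Step~1
deals with it by polynomial approximation, in the manner of \cite{Hulanicki,DMS}. At no point do we
estimate the Schur norm of a general function of two distant pieces of the medium.
Theorem~\ref{TEntropy} will show that such norms can be exponentially large.
\end{rem}

\begin{cor}\label{CLower}
Let $T$ be a few-body operator, $A:=T-\lambda I$ and $p\in[1,\infty]$.
\begin{itemize}
\item[(a)] $A$ is bounded below on $\Eb_p$ if and only if $\nu_0(A)>0$.
\item[(b)] $A$ has closed range and finite-dimensional kernel on $\Eb_p$ if and only if
$\nu_1(A)>0$. In this case every bounded function $f$ with $\Pi f=f$ and $Af=0$ belongs to
$l^1(X^\Lambda)$.
\end{itemize}
\end{cor}
\begin{proof}
Let $e\in\{0,1\}$ and $\nu_e(A)>0$. By Theorem~\ref{TKey} there are $Q\in\Ac$ and $K\in\Yc_e$ with
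\begin{equation}\label{eq:param}
f=QAf+Kf\qquad\text{for all bounded }f=\Pi f.
\end{equation}
Here $K=0$ if $e=0$, and $K$ is compact on $\Sc_p$ if $e=1$. This proves both ``if'' parts. If
$Af=0$, write $K=K_0+K_1$, where $K_0$ has finitely many nonzero entries and $\tn{K_1}<1$. Then
$f=(I-K_1)^{-1}K_0f\in l^1(X^\Lambda)$.

For the ``only if'' parts we verify \eqref{eq:apriori}. In (a) it holds with $\chi=0$. In (b), choose
$s$ so large that no nonzero element of the kernel vanishes on the finite set $Y_s^1$, and let $\chi$
be the indicator of this set. The map $f\mapsto(Af,\chi f)$ is injective on $\Eb_p$. It has closed
range, being a finite rank perturbation of $f\mapsto(Af,0)$. So it is bounded below, and
Proposition~\ref{PEasy} applies.
\end{proof}

We can now answer the question from the introduction. By the essential spectrum we mean the set of
all $\lambda$ for which $T-\lambda I$ is not Fredholm.

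\begin{thm}\label{TMain}
Let $X$ have subexponential growth, and let $T$ be a local Lindbladian for finitely many particles
on $X$ or, more generally, a few-body operator. Then the spectrum, the approximate point spectrum
and the essential spectrum of $T$ on $\Eb_p$ do not depend on $p\in[1,\infty]$. Outside the
essential spectrum, neither do the kernel and the index of $T-\lambda I$. Outside the spectrum,
the resolvents on all $\Eb_p$ are restrictions of one operator in $\Ac$.
\end{thm}
\begin{proof}
Put $A:=T-\lambda I$ and $1/p+1/q=1$. One of the operators $A$ on $\Eb_p$ and $A^*$ on $\Eb_q$ is the
adjoint of the other. Hence $A$ is invertible if and only if both are bounded below. It is Fredholm
if and only if both have closed range and finite-dimensional kernel, and then its index is
$\dim\ker A-\dim\ker A^*$. Apply Corollary~\ref{CLower} to $T$ and to $T^*$. The resulting conditions
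do not involve $p$, and the two kernels lie in $l^1(X^\Lambda)$, which is contained in every
$\Sc_p$. If $A$ is invertible, then \eqref{eq:param} with $K=0$ shows that $A^{-1}f=Qf$ for all
$f\in\Eb_p$.
\end{proof}

In particular, Theorem~\ref{TKlausen} and the formulas derived from it in \cite{Klausen} describe the
spectrum on the trace class. Information also flows in the opposite direction, from the trace
class to $\Sc_2$.

\begin{cor}
For a few-body operator $T$, the growth rate $\lim_{t\to\infty}t^{-1}\log\|\ee^{tT}\|$ on $\Eb_p$ does
not depend on $p$. For a local Lindbladian $\Lc$ it is zero, the spectrum on every $\Eb_p$ lies in
the closed left half-plane, and $0$ belongs to the essential spectrum.
\end{cor}
\begin{proof}
For a bounded generator, the growth rate is the largest real part of a point of the spectrum. On
$\Eb_1$, $\Lc$ generates a trace preserving contraction semigroup \cite{Lindblad}. So the spectrum
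lies in the closed left half-plane, and $\Lc^*$ annihilates the identity operator of the
$n$-particle space. This element of $\Eb_\infty$ is not of trace class. By
Corollary~\ref{CLower}(b), $\Lc^*$ is not Fredholm, and hence neither is $\Lc$.
\end{proof}

Finally, the limit operator description of the essential spectrum carries over to all Schatten
classes. Let $X=\Zb^N$ and $\Pi=I$. A \emph{limit operator} of $T$ is an entrywise limit of the
matrices $T(z+h^{(k)},z'+h^{(k)})$, where $h^{(k)}\in(\Zb^N)^\Lambda$ tends to infinity. Denote the
set of these operators by $\sigma_{\rm op}(T)$.

\begin{cor}
Let $T$ be a few-body operator on $\Zb^N$ with $\Pi=I$. Then, for all $p\in[1,\infty]$,
\[
\spc_{\rm ess}(T|_{\Sc_p})=\bigcup_{B\in\sigma_{\rm op}(T)}\spc(B|_{\Sc_p}).
\]
\end{cor}
\begin{proof}
On $\Sc_2=l^2(\Zb^{N|\Lambda|})$, $T$ is a norm limit of band matrices with scalar entries. For such
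operators the formula is \cite[Corollary 12]{LS}. By Theorem~\ref{TMain} it remains to see that every
limit operator is a few-body operator. Pass to a subsequence along which the shifted copies of each
$T_S$ converge entrywise and each difference $h_i^{(k)}-h_j^{(k)}$ is constant or tends to infinity.
If one of these differences with $i,j\in S$ tends to infinity, the limit of $T_S$ is zero by
\eqref{eq:few}. Otherwise the shifts change diameters in $X^S$ by at most some $r_0$, and the limit
satisfies \eqref{eq:few} with $\varphi_S(\max\{r-r_0,0\})$ in place of $\varphi_S(r)$.
\end{proof}

\section{On the role of the hypotheses in Theorem \ref{TMain}}

We first show that the growth condition is necessary on every graph.

\begin{ex}
If $X$ does not have subexponential growth, then there is a one-particle Lindbladian with nearest
neighbour jumps whose spectrum on $\Sc_1$ differs from that on $\Sc_p$ for every $p>1$.

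Since $v$ is submultiplicative, there is an $h>0$ with $v(r)\ge\ee^{hr}$ for all $r\in\Nb$. We construct
pairwise disjoint finite rooted subtrees $\Theta_j$ of $X$, of depth at most $r_j$, with
$r_j\to\infty$ and $|\Theta_j|\ge\ee^{hr_j/2}$. Let $F$ be the union of the trees found so far. Take a
ball of radius $r$ with at least $\ee^{hr}$ points, and a spanning tree of it made of geodesics to the
centre. Deleting $F$ leaves at most $1+v(1)|F|$ components. Each has depth at most $r$ when rooted at
its vertex closest to the centre. For large $r$, one of them has at least $\ee^{hr/2}$ points.

Let $\tau:X\to X$ send every non-root vertex of every $\Theta_j$ to its parent and fix all other
points. Put $H:=0$ and $L_x:=|\tau(x)\rangle\langle x|$ for $x\in X$. Then $\Lc=\Phi-I$, where
\[
\Phi\rho=\sum_x\rho(x,x)\,|\tau(x)\rangle\langle\tau(x)|.
\]
The map $\Phi$ is bounded on every $\Sc_p$ and a contraction on $\Sc_1$. Its power $\Phi^{r_j}$ maps the
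projection onto $l^2(\Theta_j)$ to $|\Theta_j|$ times a projection of rank one. So the spectral radius
of $\Phi$ on $\Sc_p$ is at least $\ee^{h(1-1/p)/2}>1$.
\end{ex}

Next we drop the locality of the jump operators, while keeping them banded. Let
$\omega=(\omega_x)_{x\in\Zb}$ be a sequence over a finite alphabet, which describes the medium. Let
$P(k)$ be the number of words of length $k$ that occur in $\omega$. The entropy of $\omega$ is
\[
h(\omega):=\lim_{k\to\infty}\frac{\log P(k)}k=\inf_k\frac{\log P(k)}k.
\]
Call a band operator on $l^2(\Zb,\Cb^s)$ \emph{$\omega$-adapted} if, for some $r$, its entry at
$(x,x+j)$ is determined by $j$ and the word $\omega_{x-r}\cdots\omega_{x+r}$. A \emph{collective
Lindbladian over $\omega$} is an operator \eqref{eq:L} with an $\omega$-adapted self-adjoint $H$ and
finitely many $\omega$-adapted $L_k$.

\begin{thm}\label{TEntropy}
\begin{itemize}
\item[(a)] If $h(\omega)=0$, then every collective Lindbladian over $\omega$ has the same spectrum on
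all $\Sc_p$, $p\in[1,\infty]$.
\item[(b)] If $h(\omega)>0$, then there is a collective Lindbladian over $\omega$, with $s=2$ and $H=0$,
which is self-adjoint on $\Sc_2$ and has non-real spectrum on $\Sc_p$ for every $p\ne2$.
\end{itemize}
\end{thm}
\begin{proof}
(a) Identify $\Zb\times\{0,\dots,s-1\}$ with $X=\Zb$ through $(x,j)\mapsto sx+j$. The operator
$A:=\Lc-\lambda I$ is a finite sum of maps $\rho\mapsto B\rho B'$ with $\omega$-adapted $B$ and $B'$,
and so is $A^*$. By the duality used for Theorem~\ref{TMain}, it suffices to show that such a sum
$A$ is bounded below on $\Sc_p$ if and only if $\nu_0(A)>0$. Since $A\in\Ac_1$,
Proposition~\ref{PEasy} gives the ``only if'' part.

Let $\nu_0(A)>0$ and $R:=I-A^*A/\tn{A^*A}$. The norm of $R$ on $\Sc_2$ is some $\theta<1$. The power $R^k$
is a sum of $O(k^2)$ terms $mV_t$, where $t$ is a translation of $\Zb^2$ and $|m|\le\theta^k$. The value
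$m(x,y)$ depends on $y$ only through its residue modulo $s$ and a word of $\omega$ of length $ck$,
with $c\in\Nb$ independent of $k$. So $m$ is a sum of at most $sP(ck)$ products of a function of $x$ and an
indicator function of $y$. Hence
\[
\tn{R^k}=O\big(k^2P(ck)\,\theta^k\big)\to0.
\]
For large $k$, the element $I-R^k\in\Ac A$ is therefore invertible in $\Ac$, and $A$ has a left inverse
in $\Ac$.

(b) Write $h:=h(\omega)$ and fix $k$ with $P:=P(k)\le\ee^{3hk/2}$. Number the words of length $k$ by
$0,\dots,P-1$, and let $c(x)$ be the number of $\omega_x\cdots\omega_{x+k-1}$. With
$\zeta:=\ee^{2\pi\ii/P}$, define
\[
(Wf)(x,y):=\zeta^{c(x)c(y)}f(x+k,y+k),\qquad x,y\in\Zb.
\]
This operator is unitary on $\Sc_2$, and $W$ and $W^{-1}=W^*$ belong to $\Ac$.

Let $1\le p<2$ and $n\in\Nb$. Choose a set $\Gamma\subset\Zb$ that contains exactly one starting point
of each word of length $nk$, so that $|\Gamma|=P(nk)\ge\ee^{hnk}$. The indicator $f$ of
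$(\Gamma+nk)\times(\Gamma+nk)$ has rank one and $\|f\|_p=|\Gamma|$. The matrix $M:=W^nf$ is supported on
$\Gamma\times\Gamma$, where
\[
M(x,y)=\prod_{j=0}^{n-1}\zeta^{c(x+jk)c(y+jk)}.
\]
The map $x\mapsto(c(x+jk))_{j=0}^{n-1}$ is injective on $\Gamma$. So this is a submatrix of the $n$-th
Kronecker power of the Fourier matrix $(\zeta^{ab})_{a,b}$, and
$\|M\|_\infty\le P^{n/2}\le\ee^{3hnk/4}$. From
$|\Gamma|^2=\|M\|_2^2\le\|M\|_\infty^{2-p}\|M\|_p^p$ we obtain
\[
\Big(\frac{\|W^nf\|_p}{\|f\|_p}\Big)^p\ge\Big(\frac{|\Gamma|}{\|M\|_\infty}\Big)^{2-p}
\ge\ee^{(2-p)hnk/4}.
\]
Thus the spectral radius of $W$ on $\Sc_p$ is some $t>1$. Conjugation with the isometry
$\ee^{\ii\alpha x}$ multiplies $W$ by $\ee^{\ii\alpha k}$, so the spectrum of $W$ is invariant under
rotations and contains $\ii t$. Hence $\ii(t-1/t)$ is in the spectrum of $W+W^{-1}$ on $\Sc_p$.

It remains to find this operator inside a Lindbladian. For $a=0,\dots,P-1$, define operators on
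$l^2(\Zb)$ by
\[
(A_a\psi)(x):=\chi_{\{a\}}(c(x))\,\psi(x+k),\qquad(B_a\psi)(x):=\zeta^{-ac(x)}\psi(x+k).
\]
Then $\sum_aA_afB_a^*=Wf$ and $\sum_aA_a^*fB_a=W^{-1}f$. Moreover,
$\sum_aA_a^*A_a=\sum_aA_aA_a^*=I$, and the $B_a$ are unitary. Let $\Lc$ be the Lindbladian on
$l^2(\Zb)\oplus l^2(\Zb)$ with $H=0$ whose jump operators are the $A_a\oplus B_a$ and their adjoints.
It is collective over $\omega$, and it is self-adjoint on $\Sc_2$ because the list of jump operators
is closed under adjoints. It acts separately on the four blocks of $\rho$, and on the upper right
block it equals $W+W^{-1}-(1+P)I$. So $\Lc$ has non-real spectrum on $\Sc_p$ for $p<2$. The case $p>2$
follows by duality, since $\Lc^*=\Lc$.
\end{proof}

Part (a) applies to periodic, Sturmian and primitive substitution sequences. Part (b) applies almost
surely to every nonconstant sequence of independent, identically distributed letters. The mechanism
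behind (b) is related to Jenkins' theorem that the $l^1$-algebra of a group with a free subsemigroup
on two generators is not symmetric \cite{Jenkins}.

\begin{rem}
The maps $f\mapsto A_af$ and $f\mapsto fB_a^*$ are few-body operators, and $W$ is a sum of products of
them. For $h(\omega)>0$, the operator $W-\ii tI$ is invertible on $\Sc_2$ but not in $\Ac$. So the
conclusion of Theorem~\ref{TMain} fails on the algebra generated by the few-body operators, and the
theorem cannot be obtained from a Wiener lemma for that algebra.
\end{rem}

\end{document}
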